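\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wt}{\widetilde}

\title{Noether's Problem for $PSp_4(\F_3)$ and $Sp_4(\F_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}. Primary 13A50, 14E08, 12F12, 20F55.}
\footnotetext{\textit{Keywords and phrases}. Noether's problem, generic Galois extensions, Weyl groups, Dunkl operators.}}

\begin{abstract}
\noindent For a field $k$ and a finite group $G$, let $k(G)$ be the field of invariant rational functions on the regular representation of $G$. Noether's problem is to decide whether $k(G)$ is purely transcendental over $k$. We prove that the answer is affirmative over $\Q$ for the simple group $PSp_4(\F_3)$ of order $25920$ and for its double cover $Sp_4(\F_3)$. The classical solution for these groups requires a primitive cube root of unity in the ground field. Both results come from a reduction theorem valid for every Weyl group $W$: the invariant field of the rotation subgroup of $W$ is isomorphic to that of the group of rotations commuting with the longest element. As an application, the two groups have generic polynomials over $\Q$, and all their Grunwald problems over number fields are solvable.
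\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $U$ be a finite-dimensional representation of $G$ over a field $k$. We write $k(U)$ for the field of rational functions on $U$. If $U$ is the regular representation, the fixed field $k(U)^G$ is denoted by $k(G)$.

\begin{defn}
An extension of $k$ is \emph{$k$-rational} if it is purely transcendental over $k$. For a field $E$, let $E^{(r)}$ be the rational function field in $r$ variables over $E$. Two extensions $E_1$, $E_2$ of $k$ are \emph{stably isomorphic} if $E_1^{(r)}\simeq E_2^{(s)}$ over $k$ for some $r,s$.
\end{defn}

Noether's problem is the question of the $k$-rationality of $k(G)$. The original case is $k=\Q$, where an affirmative answer parametrizes all the Galois extensions with group $G$ \cite{Sa}. For abelian groups the answer may be negative \cite{Sw}, and it is completely known \cite{Le}.

Among the non-abelian simple groups, $\Q(G)$ was shown to be rational for $A_5$ by Maeda \cite{Ma} and for $PSL_2(\F_7)$ by Mestre \cite{Me}. The case of $Sp_6(\F_2)$ follows from Chevalley's theorem for the Weyl group of type $E_7$. Very recently Scavia, Tschinkel and Zhang \cite{STZ} settled all the alternating groups over all fields, and they asked for analogous constructions for simple groups of Lie type.

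In this paper we treat the simple group $PSp_4(\F_3)\simeq PSU_4(\F_2)$, which has index two in the group of the $27$ lines on a cubic surface, and its double cover $Sp_4(\F_3)$. We first describe what is classically known.

\begin{example}
The invariants of these groups were computed by Maschke \cite{Mas} and Burkhardt \cite{Bu}. The groups $Sp_4(\F_3)\times \mathbb{Z}/3\mathbb{Z}$ and $PSp_4(\F_3)\times\mathbb{Z}/2\mathbb{Z}$ are the complex reflection groups numbered $32$ and $33$ in \cite{ST}. They are defined over $\Q(\zeta_3)$, and the cyclic factors act by scalars. It follows that Noether's problem has an affirmative answer for both groups over every field containing $\Q(\zeta_3)$.

The root of unity cannot be removed for formal reasons. For instance, $Sp_4(\F_3)$ contains $SL_2(\F_9)$ and a cyclic group of order $8$, and for each of these subgroups the answer over $\Q$ is negative \cite[Theorem 34.7]{GMS}, \cite{Le}.
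\end{example}

As far as we know, the problem over $\Q$ has remained open for both groups. Our main results are the following.

\begin{theorem}\label{main1}
Let $k$ be any field of characteristic zero and let $G=PSp_4(\F_3)$. Then $k(G)$ is $k$-rational. So are $k(V)^G$, where $V$ is the six-dimensional reflection representation of the Weyl group of type $E_6$, and $k(t_1,\ldots,t_{27})^G$, where $G$ permutes the variables as it permutes the $27$ lines.
\end{theorem}

\begin{theorem}\label{main2}
Let $k$ be any field of characteristic zero. Then $k(Sp_4(\F_3))$ is $k$-rational.
\end{theorem}

Combining them with Saltman's theory of generic extensions, we obtain an arithmetic application.

\begin{theorem}\label{main3}
Let $G$ be $PSp_4(\F_3)$ or $Sp_4(\F_3)$.

{\rm (1)} There is a generic $G$-Galois extension, and hence a generic polynomial for $G$, over $\Q$.

{\rm (2)} Let $k$ be a number field and $\Sigma$ a finite set of places of $k$. For each $v\in\Sigma$ let $E_v/k_v$ be a Galois extension whose group embeds in $G$. Then some Galois extension of $k$ with group $G$ has completion $E_v$ at every $v\in\Sigma$.
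\end{theorem}

Theorems \ref{main1} and \ref{main2} are proved by reduction to solvable subgroups. The reduction works for all Weyl groups.

\begin{defn}\label{weyl}
Let $R$ be a reduced root system spanning a $\Q$-vector space $V$ of dimension $n\ge1$. Let $W$ be its Weyl group, $w_0$ the longest element for a fixed choice of positive roots, and $C$ the centralizer of $w_0$ in $W$. Put
\[
W^+=W\cap SL(V),\qquad C^+=C\cap SL(V).
\]
If all the roots have the same length, $\wt W^+$ and $\wt C^+$ denote the inverse images of these groups in the spin group of $V$ (see Definition \ref{pin}).
\end{defn}

\begin{theorem}\label{main4}
In the notation of Definition \ref{weyl}:

{\rm (1)} there is an isomorphism of fields $\Q(V)^{C^+}\simeq\Q(V)^{W^+}$ which carries $\Q(V)^C$ onto $\Q(V)^W$;

{\rm (2)} if all the roots have the same length, then $\Q(\wt C^+)$ and $\Q(\wt W^+)$ are stably isomorphic.
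\end{theorem}

To prove this we let the Dunkl operators \cite{Du}, with their derivative terms omitted, act on $\Q(V)$ as a vector space over $\Q(V)^W$. Diagonalizing them produces a second Galois extension of $\Q(V)^W$. Its group is $C$, and it turns out to be the generic extension $\Q(V)/\Q(V)^C$.

The idea of applying the Calogero--Moser system at zero momentum to Noether's problem is due to Scavia, Tschinkel and Zhang \cite{STZ}, who work with a Lax matrix and a Pfaffian identity for the symmetric group. The exchange of positions and Dunkl operators used below is the self-duality of that system \cite{Ru}, in the form given for reflection groups by Etingof and Ginzburg \cite{EG}. In place of the Pfaffian we use equivariant trace forms, as studied by Serre \cite{Se} and by Bayer-Fluckiger and Serre \cite{BS}. Noether's problems for double covers were compared through their obstruction classes by Plans \cite{Pl}.

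Section 2 contains the group theory, and Section 3 lists the known rationality results which we need. All the theorems above are proved in Section 4. Section 5 discusses the other Weyl groups. In particular, the method does not decide the case of $E_8$.

\medskip
\noindent\textbf{Standing notations.} The notation of Definition \ref{weyl} is kept throughout. We fix a $W$-invariant positive definite form $(\ ,\ )$ on $V$ and extend it bilinearly to extension fields. For a root $\alpha$ we put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $s_\alpha u=u-(\alpha^\vee,u)\alpha$. The eigenspaces of $w_0$ for $+1$ and $-1$ are $V_+$ and $V_-$, and we write $v=v_++v_-$ accordingly. Representations are over $\Q$ unless another field is named.

\section{Structure of the groups}

A vector $\lambda\in V\otimes E$, where $E$ is a field of characteristic zero, is called \emph{regular} if $(\alpha,\lambda)\ne0$ for every root $\alpha$. The following lemma is standard.

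\begin{lemma}\label{regular}
Let $\lambda$ be regular and $w\in W$. If $w\lambda=\lambda$, then $w=1$. If $w\lambda=-\lambda$, then $w$ is conjugate to $w_0$.
\end{lemma}

\begin{proof}
The eigenspace of $w$ containing $\lambda$ is defined over $\Q$ and lies in no root hyperplane. Hence it contains a regular vector of $V$. So $w$ sends some Weyl chamber to itself in the first case, and to its negative in the second. The claims follow because $W$ acts simply transitively on the chambers.
\end{proof}

\begin{theorem}[{\cite[page 26]{At}, \cite[Chapter 13]{Ca}}]\label{e6}
Let $R$ be of type $E_6$, with simple reflections $s_1,\ldots,s_6$ numbered as in \cite{Bo}.

{\rm (1)} $W^+\simeq PSp_4(\F_3)$, and the Schur multiplier of this simple group has order $2$.

{\rm (2)} $-w_0$ is the non-trivial diagram automorphism, and $\dim V_-=4$. The group $C$ acts faithfully on $V_-$ as a Weyl group of type $F_4$, whose simple reflections, in the order of the diagram, are $s_2$, $s_4$, $s_3s_5$, $s_1s_6$.
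\end{theorem}

\begin{defn}\label{pin}
Suppose that $(\alpha,\alpha)=2$ for all roots $\alpha$. Form the Clifford algebra of $V$ with the relations $v^2=(v,v)/2$. For an algebraically closed field $E\supset\Q$, let $Pin(E)$ be the group generated by the vectors $v\in V\otimes E$ with $v^2=1$. Sending $v$ to the reflection in $v^\perp$ gives a central extension
\begin{equation}\label{pinseq}
1\to\{\pm1\}\to Pin(E)\to O(V\otimes E)\to1 .
\end{equation}
For a subgroup $H$ of $W$, let $\wt H$ be its inverse image. The group $\wt W$ is generated by the roots. Therefore it does not depend on $E$, and every automorphism of $E$ fixes it pointwise.
\end{defn}

\begin{lemma}\label{covers}
{\rm (1)} If $R$ is of type $A_3$, then $\wt W^+\simeq SL_2(\F_3)$ and $\wt C^+$ is the quaternion group $Q_8$.

{\rm (2)} If $R$ is of type $E_6$, then $\wt W^+\simeq Sp_4(\F_3)$ and $\wt C^+\simeq SL_2(\F_3)\wr\mathbb{Z}/2\mathbb{Z}$.
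\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ are orthogonal roots, the two lifts $\pm\alpha\beta$ of $s_\alpha s_\beta$ have square $-1$. So in both cases $\wt W^+\to W^+$ does not split.

(1) Here $W^+$ is the alternating group on four letters, whose non-split double cover is $SL_2(\F_3)$. We have $w_0=(1\,4)(2\,3)$, and $C^+$ is the Klein four group. Its three involutions lift to elements of order $4$, so $\wt C^+\simeq Q_8$.

(2) The first assertion follows from Theorem \ref{e6}(1). Since $\dim V_-=4$, the element $w_0$ lies in $W^+$, and it lifts to a product $t$ of four anticommuting vectors of square $1$. Thus $t$ is a non-central involution of $Sp_4(\F_3)$. Its eigenspaces in $\F_3^4$ are two orthogonal non-degenerate planes. Now $\wt C^+$ consists of the elements $h$ with $hth^{-1}=\pm t$. These are the elements which preserve or interchange the two planes, and they form the stated wreath product.
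\end{proof}

\section{Preliminaries}

The following known results will be used in Section 4.

\begin{theorem}[{No-name lemma, see \cite[Theorem 1]{HK}}]\label{noname}
Let $U$ and $U'$ be representations of a finite group $G$ over $k$, with $U$ faithful. Then $k(U\oplus U')^G$ is purely transcendental of degree $\dim U'$ over $k(U)^G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}]\label{onevar}
Let a finite group $G$ act on a rational function field $E(t)$. Suppose that $G$ preserves $E$ and that $\sigma(t)/t\in E$ for all $\sigma\in G$. Then $E(t)^G$ is a rational function field in one variable over $E^G$.
\end{theorem}

Together with L\"uroth's theorem, this shows that $k(U)^G$ is $k$-rational whenever $\dim U=2$.

\begin{theorem}[{Chevalley, see \cite[Chapter V, \S5]{Bo}}]\label{chevalley}
If a finite subgroup $G$ of $GL(U)$ is generated by reflections, then $\Q[U]^G$ is generated by $\dim U$ algebraically independent homogeneous polynomials.
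\end{theorem}

\begin{theorem}[{Ch\^atelet, see \cite[Chapter 5]{GS}}]\label{chatelet}
Let $X$ and $X'$ be Severi--Brauer varieties over a field $E$ with the same Brauer class. Then $X'$ becomes a projective space over $E(X)$, and $X$ becomes one over $E(X')$. Consequently
\[
E(X)^{(\dim X')}\simeq E(X\times X')\simeq E(X')^{(\dim X)}.
\]
\end{theorem}

\begin{theorem}[Gr\"obner \cite{Gr}]\label{groebner}
The field $\Q(Q_8)$ is $\Q$-rational.
\end{theorem}

\begin{theorem}[{Saltman \cite[Section 5]{Sa}}]\label{saltman}
Let $k$ be an infinite field such that $k(G)$ is $k$-rational. Then there is a generic $G$-Galois extension over $k$. If moreover $k$ is a number field, then any $G$-Galois algebras prescribed over the completions at finitely many places come from one $G$-Galois algebra over $k$.
\end{theorem}

\section{Main results}

For $u\in V$, let $x_u\in\Q[V]$ be the linear function $v\mapsto(u,v)$. For $u,v\in V$ define
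\[
\kappa(u,v)=\sum_{\alpha>0}(\alpha,u)(\alpha^\vee,v)\,s_\alpha\in\Q[W].
\]
This expression is symmetric in $u$ and $v$.

Suppose that $W$ acts linearly on a vector space in characteristic zero. A family $z=(z_u)_{u\in V}$ of endomorphisms is called \emph{equivariant} if $z_u$ is $\Q$-linear in $u$ and $wz_uw^{-1}=z_{wu}$ for all $w\in W$. Such a family satisfies
\begin{equation}\label{comm}
[z_v,s_\alpha]=(\alpha^\vee,v)\,z_\alpha s_\alpha .
\end{equation}
The next lemma is a special case of Dunkl's commutativity theorem \cite{Du,EG}. We include its short proof.

\begin{lemma}\label{dunkl}
Let $z$ be an equivariant family of commuting endomorphisms such that $z_\alpha$ is invertible for every root $\alpha$. Put
\[
D_u(z)=\sum_{\alpha>0}(\alpha,u)\,z_\alpha^{-1}s_\alpha .
\]
Then the $D_u(z)$ form an equivariant family of commuting endomorphisms, and $[z_v,D_u(z)]=\kappa(u,v)$.
\end{lemma}

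\begin{proof}
Let $\delta=\prod_{\alpha>0}x_\alpha$. The skew group ring $\Q[V][1/\delta]\rtimes W$ acts on the given space with $x_u$ acting as $z_u$. So it suffices to prove the identities in this ring, for $D_u=D_u(x)$.

Each summand of $D_u$ is unchanged when $\alpha$ is replaced by $-\alpha$, which gives equivariance. The formula $[x_v,D_u]=\kappa(u,v)$ follows from \eqref{comm}. Applying \eqref{comm} to the family $D$, we get for $t\in V$
\[
[\kappa(u,t),D_v]=-\sum_{\alpha>0}(\alpha,u)(\alpha^\vee,t)(\alpha^\vee,v)\,D_\alpha s_\alpha ,
\]
which is symmetric in $u$ and $v$. Hence
\[
[x_t,[D_u,D_v]]=[\kappa(u,t),D_v]-[\kappa(v,t),D_u]=0 .
\]
An element $\sum a_ww$ commuting with all the $x_t$ has $a_w=0$ for $w\ne1$. Finally, the coefficient of $1$ in $D_uD_v$ is $-\sum_{\alpha>0}(\alpha,u)(\alpha,v)x_\alpha^{-2}$, which is also symmetric. Therefore $[D_u,D_v]=0$.
\end{proof}

From now on put $L=\Q(V)$ and $K=L^W$. Fix an algebraic closure $\Kb$ of $K$ containing $L$, and a square root $i\in\Kb$ of $-1$. Let $\Gamma=\operatorname{Gal}(\Kb/K)$.

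We regard $L$ as a $K$-vector space of dimension $|W|$, with the non-degenerate $W$-invariant form $B(f,h)=\operatorname{Tr}_{L/K}(fh)$. Let $x_u$ act on $L$ by multiplication, and put $y_u=D_u(x)$. The operators $x_u$ are self-adjoint for $B$. The adjoint of $x_\alpha^{-1}s_\alpha$ is $s_\alpha x_\alpha^{-1}=-x_\alpha^{-1}s_\alpha$, so the $y_u$ are skew-adjoint.

Extend $B$, the action of $W$ and these operators $\Kb$-linearly to $M=\Kb\otimes_KL$. The group $\Gamma$ acts on $M$ through the first factor, and it commutes with $W$, $x_u$ and $y_u$. For $\nu\in V\otimes\Kb$, put
\[
M_\nu=\{m\in M:\ y_um=i\,(u,\nu)\,m\ \text{ for all }u\in V\}.
\]

\begin{lemma}\label{spectrum}
There is a regular vector $\lambda\in V_-\otimes\Kb$ such that $M=\bigoplus_{w\in W}M_{w\lambda}$, each summand being a line. Let $e_\nu$ be the component of $1\in M$ in $M_\nu$. Then the $e_\nu$ with $\nu\in W\lambda$ form a basis of $M$, and
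\[
we_\nu=e_{w\nu},\qquad B(e_\nu,e_{-\nu})=1,\qquad B(e_\nu,e_{\nu'})=0\ \text{ if }\nu'\ne-\nu .
\]
\end{lemma}

\begin{proof}
Step 1. The field $L$ is formally real, so $B(f,f)=\sum_{w}(wf)^2\ne0$ for every non-zero $f\in L$. Thus every $K$-subspace of $L$ is complementary to its orthogonal. If the subspace is stable under $y_u$, so is its orthogonal. Hence each $y_u$ is semisimple. The $y_u$ commute by Lemma \ref{dunkl}, and so $M=\bigoplus_\nu M_\nu$. Since $wM_\nu=M_{w\nu}$ and $W$ fixes $1$, we have $we_\nu=e_{w\nu}$.

\medskip
Step 2. Choose $\lambda$ with $e_\lambda\ne0$. We claim that $\lambda$ is regular. For $u\in V$, Lemma \ref{dunkl} gives
\[
\bigl(i(u,\lambda)-y_u\bigr)x_ue_\lambda=[x_u,y_u]\,e_\lambda=\sum_{\alpha>0}(\alpha,u)(\alpha^\vee,u)\,e_{s_\alpha\lambda}.
\]
The left-hand side has no component in $M_\lambda$. Therefore
\[
\sum_{\alpha>0,\ (\alpha,\lambda)=0}(\alpha,u)(\alpha^\vee,u)=0 .
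\]
All the terms are non-negative rational numbers. If a root $\beta$ were orthogonal to $\lambda$, the sum would be positive for $u=\beta$. This proves the claim.

\medskip
Step 3. By Lemma \ref{regular} the orbit $W\lambda$ has $|W|=\dim M$ elements. So the non-zero vectors $e_{w\lambda}$ form a basis of $M$, and each of them spans its eigenspace.

As the $y_u$ are skew-adjoint, $B(M_\nu,M_{\nu'})=0$ unless $\nu'=-\nu$. Since $B$ is non-degenerate, it follows that $-\lambda\in W\lambda$. By Lemma \ref{regular} we may replace $\lambda$ by a $W$-translate so that $w_0\lambda=-\lambda$. Finally, $B(e_\nu,e_{-\nu})$ is the same for all $\nu\in W\lambda$, and the sum of these values is $B(1,1)=|W|$. So each value is $1$.
\end{proof}

We now interchange the roles of $x$ and $y$. The operators $y_\alpha$ are invertible because $\lambda$ is regular. Hence we may define an equivariant family of $K$-linear operators on $L$ by
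\[
q_u=x_u+D_u(y).
\]
By Lemma \ref{dunkl}, applied to both $x$ and $y$,
\[
[y_v,q_u]=-\kappa(v,u)+\kappa(u,v)=0 .
\]
So the $q_u$ preserve the line $M_\lambda$, and there is a vector $\mu\in V\otimes\Kb$ with $q_ue_\lambda=(u,\mu)e_\lambda$ for all $u$. By equivariance,
\begin{equation}\label{mu}
q_ue_{w\lambda}=(u,w\mu)\,e_{w\lambda}\qquad(w\in W).
\end{equation}
The adjoint of $y_\alpha^{-1}s_\alpha$ is $-s_\alpha y_\alpha^{-1}=y_\alpha^{-1}s_\alpha$, so $q_u$ is self-adjoint. Therefore
\[
(u,\mu)=B(q_ue_\lambda,e_{w_0\lambda})=B(e_\lambda,q_ue_{w_0\lambda})=(u,w_0\mu),
\]
which means that $\mu\in V_+\otimes\Kb$. Put
\[
\xi=\mu+\lambda\in V\otimes\Kb ,
\]
so that $\xi_+=\mu$ and $\xi_-=\lambda$.

\begin{theorem}\label{generic}
The coordinates of $\xi$ are algebraically independent over $\Q$. The embedding $\theta:\Q(V)\to\Kb$ defined by $\theta(h)=h(\xi)$ maps $\Q(V)^C$ onto $K$.
\end{theorem}

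\begin{proof}
Step 1. We determine the action of $\Gamma$ on $\xi$. Let $\gamma\in\Gamma$, and write $\gamma(i)=\varepsilon i$ with $\varepsilon=\pm1$. Then $\gamma M_\nu=M_{\varepsilon\gamma(\nu)}$. As $\gamma$ fixes $1$, we get
\begin{equation}\label{galois}
\gamma e_\nu=e_{\varepsilon\gamma(\nu)} .
\end{equation}
In particular $\varepsilon\gamma(\lambda)=w\lambda$ for some $w\in W$. Applying $\gamma$ to $q_ue_\lambda=(u,\mu)e_\lambda$ and comparing with \eqref{mu}, we find $\gamma(\mu)=w\mu$.

Put $c=w$ if $\varepsilon=1$, and $c=ww_0$ if $\varepsilon=-1$. Then $\gamma(\lambda)=c\lambda$ and $\gamma(\mu)=c\mu$. Since $\gamma(\lambda)\in V_-\otimes\Kb$, we have $c^{-1}w_0c\lambda=w_0\lambda$, and so $c\in C$ by Lemma \ref{regular}. Writing $\rho'(\gamma)=c^{-1}$, we obtain a homomorphism $\rho':\Gamma\to C$ with
\begin{equation}\label{rho}
\gamma(\lambda)=\rho'(\gamma)^{-1}\lambda,\qquad\gamma(\xi)=\rho'(\gamma)^{-1}\xi .
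\end{equation}

\medskip
Step 2. From $x_u=q_u-D_u(y)$ we get
\[
x_ue_{w\lambda}=(u,w\mu)\,e_{w\lambda}-i\sum_{\alpha>0}\frac{(\alpha,u)}{(\alpha,w\lambda)}\,e_{s_\alpha w\lambda}.
\]
Accordingly, for a variable point $v$ of $V$, define a matrix $X_u(v)$ with respect to a basis $(\epsilon_w)_{w\in W}$ by
\[
X_u(v)\,\epsilon_w=(u,wv_+)\,\epsilon_w-i\sum_{\alpha>0}\frac{(\alpha,u)}{(\alpha,wv_-)}\,\epsilon_{s_\alpha w}.
\]
Its entries are rational functions on $V$ with coefficients in $\Q(i)$. They are defined at $\xi$, and $X_u(\xi)$ is the matrix of $x_u$.

Let $f\in\Q[V]^W$. Multiplication by $f$ on $M$ is a polynomial in the operators $x_u$ with rational coefficients. It is also multiplication by the scalar $f\in K$. Hence $f$ lies in the field generated over $\Q(i)$ by the $n$ coordinates of $\xi$. Such elements $f$ generate $K$, which has transcendence degree $n$. So the coordinates of $\xi$ are algebraically independent, and $\theta$ is defined. By \eqref{rho}, $\theta(\Q(V)^C)\subset K$.

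\medskip
Step 3. The matrices $X_u(v)$ commute with each other, because they do so at the generic point $\xi$. For $f\in\Q[V]^W$, let $f(X(v))$ be the result of substituting $X_u(v)$ for $x_u$, and put
\[
\Phi_f(v)=\frac1{|W|}\operatorname{tr}f(X(v))\in\Q(i)(V).
\]
Then $\Phi_f(\xi)=f$.

If $c\in C$, then $(cv)_\pm=cv_\pm$. So the permutation $\epsilon_w\mapsto\epsilon_{wc}$ conjugates $X_u(cv)$ into $X_u(v)$ for all $u$, and $\Phi_f$ is $C$-invariant. Moreover, replacing $i$ by $-i$ changes $X_u(v)$ into $X_u(w_0v)$. As $w_0\in C$, this leaves $\Phi_f$ unchanged. Thus $\Phi_f\in\Q(V)^C$ and $\theta(\Phi_f)=f$. It follows that $\theta(\Q(V)^C)=K$.
\end{proof}

We now have two Galois extensions of $K$ inside $\Kb$. The first is $L$, with group $W$; let $\rho:\Gamma\to W$ be the restriction map. The second is $\theta(\Q(V))$, with group $C$. By \eqref{rho} we have $\gamma(\theta(h))=\theta(\rho'(\gamma)h)$, so its restriction map is $\rho'$. The next lemma compares the two.

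\begin{lemma}\label{cocycle}
Let $\pi:W\to O(U)$ be an orthogonal representation over $\Q$. Then $\pi\circ\rho$ and $\pi\circ\rho'$ have the same class in $H^1(\Gamma,O(U\otimes\Kb))$.
\end{lemma}

\begin{proof}
Let $a$ be the primitive idempotent of the algebra $M=\Kb\otimes_KL$ corresponding to the inclusion $L\subset\Kb$. Then $(wa)_{w\in W}$ is an orthonormal basis of $M$, and $\gamma a=\rho(\gamma)^{-1}a$ for $\gamma\in\Gamma$. Put
\[
b=\frac{1+i}{2}\,e_\lambda+\frac{1-i}{2}\,e_{-\lambda}.
\]
By Lemma \ref{spectrum},
\[
B(b,b)=1,\qquad B(b,w_0b)=\frac{(1+i)^2+(1-i)^2}{4}=0,
\]
and $B(b,wb)=0$ for $w\ne1,w_0$. Changing the signs of both $i$ and $\lambda$ does not change the expression for $b$. So \eqref{galois} and \eqref{rho} give $\gamma b=\rho'(\gamma)^{-1}b$.

Write $b=ga$ with $g\in\Kb[W]$. Let $*$ be the $\Kb$-linear anti-involution of $\Kb[W]$ with $w^*=w^{-1}$. Then $B(b,wb)=B(a,g^*wga)$ is the coefficient of $1$ in $g^*wg$, which equals the coefficient of $1$ in $wgg^*$. Hence $gg^*=1$. Since $\pi(g^*)$ is the adjoint of $\pi(g)$, we get $\pi(g)\in O(U\otimes\Kb)$.

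Applying $\gamma$ to $b=ga$ gives $\rho'(\gamma)^{-1}g=\gamma(g)\rho(\gamma)^{-1}$, that is,
\[
\rho(\gamma)=g^{-1}\rho'(\gamma)\,\gamma(g).
\]
The lemma follows on applying $\pi$.
\end{proof}

Take for $\pi$ the determinant $W\to\{\pm1\}$. Lemma \ref{cocycle} says that $\det\circ\rho=\det\circ\rho'$. The fixed fields of the kernels of these two characters therefore coincide, and we denote this field by $K^+$:
\begin{equation}\label{plus}
K^+=\Q(V)^{W^+}=\theta\bigl(\Q(V)^{C^+}\bigr).
\end{equation}

\begin{lemma}\label{spin}
Suppose that all the roots have the same length. Put $G=W^+$ and $H=C^+$.

{\rm (1)} $\Q(\wt G)$ and $\Q(\wt H)$ are stably isomorphic.

{\rm (2)} Suppose also that $V$ is irreducible under $G$, that $|G|-n\ge|H|-1$, and that $\wt H$ has a faithful representation $U$ with $\dim U<|G|$ for which $\Q(U)^{\wt H}$ is $\Q$-rational. Then $\Q(\wt G)$ is $\Q$-rational.
\end{lemma}

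\begin{proof}
Step 1. Let $\omega\in H^2(W,\{\pm1\})$ be the class of $\wt W$. The central extension \eqref{pinseq} for $E=\Kb$ has a connecting map
\[
H^1(\Gamma,O(V\otimes\Kb))\to H^2(\Gamma,\{\pm1\}).
\]
Since $\Gamma$ fixes $\wt W$ pointwise, this map sends the classes of $\rho$ and $\rho'$ to $\rho^*\omega$ and $\rho'^*\omega$. So $\rho^*\omega=\rho'^*\omega$ by Lemma \ref{cocycle}.

\medskip
Step 2. Let $S$ be the summand of the regular representation of $\wt G$ on which the central element $-1$ acts as $-1$. Define $S'$ in the same way for $\wt H$. Then $\dim S=|G|$ and $\dim S'=|H|$, and the representations $V\oplus S$ and $V\oplus S'$ are faithful. Put
\[
F=\Q(V\oplus S)^{\wt G},\qquad F'=\Q(V\oplus S')^{\wt H}.
\]
By Theorem \ref{onevar}, applied to a linear coordinate on $S$, the field $F$ is a rational function field in one variable over $\Q(V\times\PP(S))^G$. The latter is the function field of a Severi--Brauer variety $X$ over $K^+$, namely the twist of $\PP(S)$ by $\rho$. The map $G\to PGL(S)$ lifts to $\wt G\to GL(S)$, so the Brauer class of $X$ is the image of $\rho^*\omega$ in $\operatorname{Br}(K^+)$.

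In the same way, using $\theta$ and \eqref{plus}, we get $F'\simeq K^+(X')^{(1)}$, where $X'$ is a Severi--Brauer variety whose class is the image of $\rho'^*\omega$. By Step 1 and Theorem \ref{chatelet},
\begin{equation}\label{stable}
F^{(|H|-1)}\simeq (F')^{(|G|-1)} .
\end{equation}
By Theorem \ref{noname}, the invariant fields of any two faithful representations of a group are stably isomorphic. So \eqref{stable} proves (1).

\medskip
Step 3. Assume the hypotheses of (2). By Theorem \ref{noname}, the field
\[
(F')^{(\dim U)}\simeq\Q(V\oplus S'\oplus U)^{\wt H}
\]
is purely transcendental over $\Q(U)^{\wt H}$, hence $\Q$-rational. As $\dim U\le|G|-1$, it follows from \eqref{stable} that $F^{(|H|-1)}$ is $\Q$-rational.

The regular representation of $\wt G$ is $\Q[G]\oplus S$, and the irreducible representation $V$ is a summand of $\Q[G]$. So $\Q(\wt G)\simeq F^{(|G|-n)}$ by Theorem \ref{noname}. This field is $\Q$-rational because $|G|-n\ge|H|-1$.
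\end{proof}

\bigskip
We can now prove the theorems stated in the introduction. Rationality of an invariant field is preserved by extension of the ground field, so in Theorems \ref{main1} and \ref{main2} we may take $k=\Q$.

Note also that for the types $A_3$ and $E_6$ a reflection has non-zero trace on $V$. Thus $V\not\simeq V\otimes\det$, and $V$ remains absolutely irreducible under $W^+$.

\begin{proof}[Proof of Theorem \ref{main4}]
Part (1) follows from Theorem \ref{generic} and \eqref{plus}. Part (2) is Lemma \ref{spin}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $R$ be of type $E_6$, so that $G=W^+$. By Theorem \ref{main4}, $\Q(V)^G\simeq\Q(V)^{C^+}$. By Theorems \ref{e6}(2) and \ref{noname}, this field is purely transcendental over $\Q(V_-)^{C^+}$.

Let $N$ be the subgroup of $C$ generated by the conjugates of $s_3s_5$ and $s_1s_6$ in $C$. The Coxeter presentation of type $F_4$ shows that $C/N$ is a symmetric group of order $6$, generated by the images of $s_2$ and $s_4$. Clearly $N\subset C^+$ and $s_2\notin C^+$. Hence $C^+/N$ has order $3$.

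The group $N$ acts on $V_-$ as a reflection group. By Theorem \ref{chevalley}, $\Q[V_-]^N$ is a graded polynomial ring in four variables. Let $I$ be the ideal of its elements without constant term, and choose a graded $C^+$-stable complement of $I^2$ in $I$. A homogeneous basis of this complement consists of four algebraically independent generators of the ring. Thus
\[
\Q(V_-)^{C^+}\simeq\Q(U)^{C^+/N}
\]
for a faithful four-dimensional representation $U$ of the group of order $3$. Such a representation has a faithful summand of dimension $2$. So this field is $\Q$-rational by Theorem \ref{noname} and the remark after Theorem \ref{onevar}.

We conclude that $\Q(V)^G$ is $\Q$-rational. The representation $V$ is a summand of the regular representation of $G$. It is also a summand of the permutation representation on the $27$ lines, since these correspond to an orbit of minuscule weights, which spans $V$. The remaining assertions now follow from Theorem \ref{noname}.
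\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Step 1. We need the rationality of $\Q(SL_2(\F_3))$, which is due to Rikuna \cite{Ri}. It also follows from Lemma \ref{spin}(2) for the type $A_3$. Indeed, there $n=3$, $|G|=12$ and $|H|=4$. By Lemma \ref{covers}(1) and Theorem \ref{groebner}, we may take for $U$ the regular representation of $Q_8$.

\medskip
Step 2. Write $\Q(SL_2(\F_3))=\Q(t_1,\ldots,t_{24})$. The group $SL_2(\F_3)\wr\mathbb{Z}/2\mathbb{Z}$ acts faithfully on the sum $U$ of two copies of the regular representation of $SL_2(\F_3)$. Its invariant field is the fixed field of the involution $t_j\leftrightarrow t_j'$ of $\Q(t_1,\ldots,t_{24},t_1',\ldots,t_{24}')$. This fixed field is generated by the $48$ elements
\[
t_j+t_j',\qquad (t_1-t_1')(t_j-t_j')\qquad(1\le j\le24),
\]
and so it is $\Q$-rational.

\medskip
Step 3. Let $R$ be of type $E_6$. Then $n=6$, $|W^+|=25920$ and $|C^+|=576$. By Lemma \ref{covers}(2) and Step 2, the hypotheses of Lemma \ref{spin}(2) hold with $\dim U=48$. Hence $\Q(Sp_4(\F_3))$ is $\Q$-rational.
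\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (1) follows from Theorems \ref{main1}, \ref{main2} and \ref{saltman}.

For (2), induce each $E_v$ to a $G$-Galois algebra over $k_v$. For each conjugacy class of $G$ choose a further finite place, and prescribe there the unramified $G$-Galois algebra whose Frobenius lies in that class. Theorem \ref{saltman} provides a $G$-Galois algebra over $k$ with all these completions. The image in $G$ of the absolute Galois group of $k$ meets every conjugacy class, so it is the whole of $G$. Hence the algebra is a field.
\end{proof}

\section{Remarks about other Weyl groups}

Theorem \ref{main4} also explains the characteristic zero case of the theorem of \cite{STZ}.

\begin{example}
Let $W=S_r$ with $r\ge4$, and put $m=\lfloor r/2\rfloor$. Then $w_0$ is a product of $m$ disjoint transpositions, and $C$ acts faithfully on $V_-$ as the Weyl group of type $B_m$. The change of sign of one coordinate is a transposition in $S_r$, while the permutations of the coordinates are even. So $C^+$ acts on $V_-$ as the Weyl group of type $D_m$. By Theorems \ref{main4}, \ref{noname} and \ref{chevalley}, the field $\Q(V)^{A_r}$ is $\Q$-rational.
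\end{example}

The method has two limitations. First, if $w_0=-1$, then $C=W$ and Theorem \ref{main4} gives no reduction. This happens for $E_8$. We do not know whether $\Q(W^+)$, or even $\mathbb{C}(W^+)$, is rational in that case. Second, Lemma \ref{spectrum} relies on positivity. For this reason our theorems, unlike that of \cite{STZ}, are stated only in characteristic zero.

\begin{thebibliography}{GMS}

\bibitem[AHK]{AHK} H. Ahmad, M. Hajja and M. Kang, \textit{Rationality of some projective linear actions}, J. Algebra 228 (2000), 643--658.

\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Bo]{Bo} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[BS]{BS} E. Bayer-Fluckiger and J.-P. Serre, \textit{Torsions quadratiques et bases normales autoduales}, Amer. J. Math. 116 (1994), 1--64.

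\bibitem[Bu]{Bu} H. Burkhardt, \textit{Untersuchungen aus dem Gebiete der hyperelliptischen Modulfunctionen II}, Math. Ann. 38 (1891), 161--224.

\bibitem[Ca]{Ca} R. W. Carter, \textit{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem[Du]{Du} C. F. Dunkl, \textit{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \textit{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \textit{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[Gr]{Gr} W. Gr\"obner, \textit{Minimalbasis der Quaternionengruppe}, Monatsh. Math. Phys. 41 (1934), 78--84.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

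\bibitem[HK]{HK} M. Hajja and M. Kang, \textit{Some actions of symmetric groups}, J. Algebra 177 (1995), 511--535.

\bibitem[Le]{Le} H. W. Lenstra, Jr., \textit{Rational functions invariant under a finite abelian group}, Invent. Math. 25 (1974), 299--325.

\bibitem[Ma]{Ma} T. Maeda, \textit{Noether's problem for $A_5$}, J. Algebra 125 (1989), 418--430.

\bibitem[Mas]{Mas} H. Maschke, \textit{Aufstellung des vollen Formensystems einer quatern\"aren Gruppe von 51840 linearen Substitutionen}, Math. Ann. 33 (1889), 317--344.

\bibitem[Me]{Me} J.-F. Mestre, \textit{Correspondances compatibles avec une relation binaire, rel\`evement d'extensions de groupe de Galois $L_3(2)$ et probl\`eme de Noether pour $L_3(2)$}, arXiv:math/0402187.

\bibitem[Pl]{Pl} B. Plans, \textit{On Noether's problem for central extensions of symmetric and alternating groups}, J. Algebra 321 (2009), 3704--3713.

\bibitem[Ri]{Ri} Y. Rikuna, \textit{The existence of a generic polynomial for $SL(2,3)$ over $\Q$}, preprint.

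\bibitem[Ru]{Ru} S. N. M. Ruijsenaars, \textit{Action-angle maps and scattering theory for some finite-dimensional integrable systems I}, Comm. Math. Phys. 115 (1988), 127--165.

\bibitem[Sa]{Sa} D. J. Saltman, \textit{Generic Galois extensions and problems in field theory}, Adv. Math. 43 (1982), 250--283.

\bibitem[Se]{Se} J.-P. Serre, \textit{L'invariant de Witt de la forme $\operatorname{Tr}(x^2)$}, Comment. Math. Helv. 59 (1984), 651--676.

\bibitem[ST]{ST} G. C. Shephard and J. A. Todd, \textit{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem[STZ]{STZ} F. Scavia, Y. Tschinkel and Z. Zhang, \textit{Noether's problem for alternating groups}, arXiv:2612.15264.

\bibitem[Sw]{Sw} R. G. Swan, \textit{Invariant rational functions and a problem of Steenrod}, Invent. Math. 7 (1969), 148--158.

\end{thebibliography}

\end{document}
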